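# Calibration-free thermometry of (2+1)D black holes in a Floquet-driven optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary black hole has the same temperature at every point of its horizon. The single-atom thermometer proposed for optical lattice black holes works in (1+1) dimensions and needs calibration. Here we solve the near-horizon lattice dynamics exactly in (2+1) dimensions, for every orientation of the horizon. We prove that the existing square-lattice design has no single Hawking temperature. Its spectrum mixes temperatures from zero up to a maximum that varies by a factor $\sqrt2$ around the horizon. A flux $\pi$ per plaquette, produced by on-site driving alone, removes this defect. The mean-square displacement of one atom then grows as $e^{2\pi T_Ht}$ for every orientation and starting site, so two late-time density profiles determine the Hawking temperature $T_H$ without calibration. A single-site detector records a thermal spectrum at the same temperature. We bound the corrections due to the lattice, the curvature of the horizon and disorder.

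## I. Introduction

Quantum fields near a black hole are thermal at the temperature $T_H=g/2\pi$, where $g$ is the surface gravity [1]. The zeroth law of black hole mechanics says that $g$ is constant over the horizon [2]. In one spatial dimension the horizon is a point and this law is empty. In two dimensions it is a condition that a simulator must meet.

Curved backgrounds can be encoded in position-dependent tunnelling [3,4], and the resulting one-dimensional horizons have been studied numerically and experimentally [5–7]. Benhemou *et al.* [8] proposed to create them by local Floquet driving, and to infer $T_H$ from the time at which the population at the horizon peaks. That time is proportional to $1/T_H$, with a constant that depends on the starting site. A recent implementation on a superconducting processor also calibrates this constant against known temperatures [9]. Ref. [8] further encodes a circular horizon approximately on a square lattice and assigns it a temperature by analogy with the chain.

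Rodríguez-Laguna *et al.* [10] proposed a $\pi$-flux lattice and a local detector for the Unruh effect. They computed the response numerically for a straight horizon along a lattice axis; see also Refs. [11,12]. We adopt their lattice and detection principle. For a horizon along an axis, the problem separates into chains related to known entanglement Hamiltonians [13,14]. A closed horizon takes every orientation, and this separation is lost.

Here we treat all orientations exactly. We extend the single-atom thermometer of Ref. [8] to (2+1) dimensions and remove its calibration. We also show that its two-dimensional lattice violates the zeroth law, and give a drive that restores it. All results are analytic and are proved in the Supplementary Material.

## II. Optical lattice simulator of (2+1)D black holes

We set $\hbar$, $k_B$ and the lattice spacing to one. Let $h$ be the flat single-particle Hamiltonian, with $h_{ab}=-u_{ab}/2$ on neighbouring sites and $u_{ab}=\pm1$. A lapse function $N(x)$, corresponding to the metric $N^2dt^2-dx^2$, is encoded by

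$$H=\tfrac12(Nh+hN),\qquad J_{ab}\equiv-H_{ab}=\tfrac14u_{ab}(N_a+N_b).\tag{1}$$

We compare three lattices:

- the **chain**, with $u_{ab}=1$;
- the **zero-flux** square lattice, with $u_{ab}=1$;
- the **$\pi$-flux** square lattice, with $u_{ab}=(-1)^{x_1}$ on vertical bonds and $1$ on horizontal bonds.

On the chain, a linear lapse of slope $g$ gives the profile of Ref. [8] with $\alpha=2g$. A circular horizon has $N=g(r-r_h)$. With zero flux this is the two-dimensional target of Ref. [8] in the same normalisation, apart from $O(1/r_h)$ terms and some links at the horizon that are altered there.

A sinusoidal drive supplies one amplitude per site [15], whereas the square lattice has two bonds per site. We therefore address rows and columns in turn. Take bare tunnelling $J$, put $t_0=2\pi/\omega$, and repeat the on-site potentials

$$\epsilon_a(t)=\begin{cases}A^{(1)}_a\cos\omega t+\frac\omega2\,(a_2\bmod2),&0\le t<2t_0,\\[2pt] A^{(2)}_a\cos\omega t+\frac\omega2\,(a_1\bmod2),&2t_0\le t<4t_0.\end{cases}\tag{2}$$

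**Result 1.** *Every real pattern with $|J_{ab}|\le J/5$ is the effective Hamiltonian of a drive (2) with $|A_a^{(\mu)}|\le3.84\,\omega$. Up to on-site phases, the driven and target evolutions differ in operator norm by at most $32\pi(J/\omega)(1+8Jt)$.*

Both square lattices can thus be realised on the same hardware, without the rounding of amplitudes used in Ref. [8].

### A. Hawking temperature from walker populations

Choose a site $j$ as the origin and replace the lapse by its tangent plane,

$$N=gs,\qquad s=\ell+n\cdot x .\tag{3}$$

Here $n$ is the unit normal to the horizon and $\ell$ is the signed distance of $j$ from it. Curvature is restored in Sec. III.

For the chain and the zero-flux lattice, put $w(k)=h(k)=-\sum_\mu\cos k_\mu$ and $\chi=1$. The $\pi$-flux lattice is equivalent to a two-component model with

$$h(k)=\begin{pmatrix}0&\bar w\\ w&0\end{pmatrix},\qquad w=-\cos k_1-i\cos k_2,\qquad\chi=\begin{pmatrix}1\\0\end{pmatrix}.\tag{4}$$

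In all cases let $\varepsilon=|w|$, and let $P_\pm$ project on the positive and negative parts of $h$. These projectors commute with $H$. An atom released from $j$, the walker, has the exact wave function

$$\hat\psi_t(k)=\sum_{\sigma=\pm}\sqrt{\frac{w(k_t)}{w(k)}}\;e^{-i\ell\zeta}\,P_\sigma(k)\chi .\tag{5}$$

In each band, $k_t=k+\zeta n$ follows the flow $\dot\zeta=\sigma g\,\varepsilon(k_t)$ with $\zeta(0)=0$, and the root is continued from $1$. This extends to two dimensions the familiar action of a lattice boost as a shift of rapidity [16].

The moments $\langle s^m\rangle_t=\sum_as_a^m\langle\hat n_a(t)\rangle$ involve only site populations. On the chain, $\langle s\rangle_t=\ell\cosh(2\pi T_Ht)$ exactly. This is the quantum form of a known semiclassical trajectory [6] and reflects the $SL(2,\mathbb R)$ algebra of linear hopping [17]. Our main result concerns two dimensions.

**Result 2.** *On the $\pi$-flux lattice, for every unit vector $n$ and every real $\ell$,*

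$$\lim_{t\to\infty}e^{-2\pi T_Ht}\langle s^2\rangle_t=C(n,\ell),\qquad0<C(n,\ell)<\infty .\tag{6}$$

*On the zero-flux lattice, for $\ell\neq0$,*

$$\lim_{t\to\infty}t^{-1}\ln\langle s^2\rangle_t=4\pi T_H\,(|n_1|+|n_2|).\tag{7}$$

Neither statement takes a continuum limit. By Eq. (6), for any fixed $\Delta t>0$,

$$T_H=\lim_{t\to\infty}\frac1{2\pi\Delta t}\ln\frac{\langle s^2\rangle_{t+\Delta t}}{\langle s^2\rangle_t}.\tag{8}$$

The starting site, the orientation and the imaging efficiency all cancel. The position of the horizon is not needed either, since $\langle(n\cdot x)^2\rangle_t$ has the same asymptotics.

Physically, the part of the walker whose transverse momentum lies within $e^{-gt}$ of a Dirac point keeps escaping for a time $t$. It has weight of order $e^{-gt}$ and reaches a distance of order $e^{gt}$. With zero flux, the growth is instead set by the largest normal velocity on the Fermi surface. The rate (7) therefore changes by a factor $\sqrt2$ between the axes and the diagonals.

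### B. Thermal spectrum from a single site

A growth rate does not by itself show that anything is thermal. To test this, prepare fermions in the half-filled ground state of $h$ and switch to $H$ at $t=0$ [10]. Couple site $j$, with $\ell>0$, to an auxiliary level $d$ of energy $\Omega$ through $\lambda(t)(d^\dagger c_j+\mathrm{h.c.})$. The pulse $\lambda$ is real, smooth and supported in $(0,\tau)$.

Let $p_-$ be the probability that an empty detector gains an atom, and $p_+$ the probability that a filled one loses it. We work to second order in $\lambda$, where

$$p_\sigma=\|P_\sigma\Psi\|^2,\qquad\Psi=\int\lambda(t)\,e^{i(H-\Omega)t}|j\rangle\,dt .\tag{9}$$

The omitted terms are $O(\|\lambda\|_1^4)$. The pulse selects the energy window $F(E)=|\int\lambda(t)e^{i(E-\Omega)t}dt|^2$.

**Result 3.** *Fix the pulse and let $\ell\to\infty$. On the $\pi$-flux lattice, uniformly in $n$,*

$$p_\sigma=\frac1{\pi g^2\ell^2}\int dE\,F(E)\,\frac{\sigma E}{1-e^{-\sigma E/T_H}}+O(\ell^{-4}).\tag{10}$$

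*On the zero-flux lattice, with $\varrho$ the density of states of $h$,*

$$p_\sigma=\frac1{g\ell}\int dE\,F(E)\Big[\varrho\Big(\frac E{g\ell}\Big)\theta(\sigma E)-\sigma\,\mathrm{sgn}(E)\,\mathcal N(E)\Big]+o(\ell^{-1}),\tag{11}$$

*where $T_\pm=T_H|n_1\pm n_2|$ and*

$$\mathcal N(E)=\frac1{2\pi^2}\sum_\pm\int_0^\pi\frac{dq}{\sin q}\;\frac1{e^{|E|/(T_\pm\sin q)}+1}.\tag{12}$$

The two spectra in Eq. (10) have the ratio $e^{-E/T_H}$ at every energy and orientation. The Planck denominator is Takagi's inversion of statistics [18]. Since $F$ is symmetric about $\Omega$, for $\Omega>0$ we obtain

$$\frac{p_-}{p_+-p_-}=\frac{\int dE\,F(E)\,E/(e^{E/T_H}-1)}{\Omega\int dE\,F(E)}+O(\ell^{-2}).\tag{13}$$

The leading term increases strictly with $T_H$ and does not depend on $\ell$, $n$ or the coupling strength. Two populations therefore determine the temperature. For a narrow window it reduces to $1/(e^{\Omega/T_H}-1)$.

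The zero-flux lattice fails this test. The first term of Eq. (11) is the response of a flat lattice at zero temperature. It dominates as $\ell\to\infty$, because $\varrho(e)\simeq\pi^{-2}\ln(1/|e|)$. The excitations due to the horizon, Eq. (12), mix all temperatures between zero and $T_H(|n_1|+|n_2|)$. Even a fit to their high-energy tail gives $T_H$ on the axes and $\sqrt2\,T_H$ on the diagonals.

## III. Resilience to curvature and errors

We now return to closed horizons. Primes denote quantities for the actual Hamiltonian $H'$, and unprimed quantities refer to the tangent model (3).

For the detector, put $\Lambda=e^{3g\tau+1}$ and define the region

$$B=\{x:\ s>\ell/\Lambda,\ |x|<(\Lambda-1)\ell\}.$$

Let $H'=\frac12(N'h+hN')+V$ be self-adjoint, with $gs$ the tangent plane of $N'$ at $j$. Assume that $\|\nabla^2N'\|\le g/R$ within unit distance of $B$, where $R\ge\ell$, and that $\|V1_B\|\le\eta g$. Elsewhere $H'$ is restricted only by $\|H'\psi\|\le Cg\|(\ell+|x|)\psi\|$. A circular horizon has $R=r_h$.

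**Result 4.** *(a) For a walker starting within a bounded distance of a large circular horizon,*

$$|\langle s^2\rangle'_t-\langle s^2\rangle_t|\le Ce^{cgt}/r_h .\tag{14}$$

*This also holds if the lattice ends at a distance of order $r_h$ from the walker.*

*(b) For the detector, at large $\ell$,*

$$\big|\sqrt{p'_\sigma}-\sqrt{p_\sigma}\big|\le C\Big(\frac\ell R+\eta\Big)\sqrt{\frac{\ln\ell}{\ell^{\kappa}}}+Ce^{-c\ell},\tag{15}$$

*with $\kappa=2$ for flux $\pi$ and $\kappa=1$ for zero flux. The constants do not depend on $\ell$, $n$, $R$ or $\eta$.*

By Eq. (14), the planar growth laws describe a circular horizon up to times of order $g^{-1}\ln r_h$. By Eq. (15), the thermal response (10) holds all around any smooth horizon of constant surface gravity, with relative error

$$O\big(\ell^{-2}+(\ell/R+\eta)\sqrt{\ln\ell}\,\big).$$

The term $V$ covers on-site disorder and tunnelling errors. Changes outside $B$, such as a flat exterior or altered links at the horizon, cost only an exponentially small error. In particular, the alterations made in Ref. [8] do not affect Eq. (11), which persists whenever $(\ell/R+\eta)\ln\ell\to0$.

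## IV. Conclusions

A linear tunnelling profile alone does not give a two-dimensional lattice horizon a temperature. On the zero-flux square lattice, each point of the Fermi surface contributes its own. The drive (2) produces a $\pi$-flux lattice that obeys the zeroth law. Its Hawking temperature follows without calibration from the spreading of one atom, and independently from detailed balance at one site.

The thermometers are asymptotic, in time for the walker and in distance for the detector, and we have not optimised the constants. The late-time walker signal comes from a small fraction of the runs, so its sampling cost grows with time. Interactions play no role for a single walker, but the detector results assume free fermions. We make no claim about many-body scrambling.

---

# Supplementary Material

Constants $C,c>0$ may change from line to line. We write $\partial=n\cdot\nabla_k$, and a prime on a function of $k$ denotes $\partial$.

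## S1. Floquet engineering

In the frame rotating with the phases $\theta_a=\int_0^t\epsilon_a$, the Hamiltonian $\tilde H(t)$ has tunnellings $Je^{i(\theta_a-\theta_b)}$. All $\theta_a$ are multiples of $2\pi$ at the end of each stage.

During the first stage, a horizontal bond averages to $J\mathcal J_0[(A^{(1)}_a-A^{(1)}_b)/\omega]$, where $\mathcal J_0$ is the Bessel function. A vertical bond carries an extra factor $e^{\pm i\omega t/2}$. It changes sign under $t\to t+t_0$ and so averages to zero. The second stage exchanges the two directions. A bond along axis $\mu$ therefore has

$$J_{ab}=\tfrac J2\,\mathcal J_0\big[(A^{(\mu)}_a-A^{(\mu)}_b)/\omega\big].$$

On $[0,3.84]$, $\mathcal J_0$ takes every value in $[-0.4,1]$. Choose $z_{ab}$ in this interval with $\mathcal J_0(z_{ab})=2J_{ab}/J$. Start each row or column from $A=0$ and set $A_b=A_a-\omega z_{ab}\,\mathrm{sgn}A_a$, with $\mathrm{sgn}\,0=1$. This keeps $|A|\le3.84\,\omega$. Starting from the row and column of $j$ leaves the detector site undriven.

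Let $H$ be the time average of $\tilde H$, and $\tilde U$ the driven evolution. Both Hamiltonians have norm at most $4J$. The function $Z(t)=\int_0^t(\tilde H-H)$ has period $4t_0$, so $\|Z\|\le16Jt_0$. Integrating $e^{iHt}\tilde U-1=-i\int_0^te^{iHu}\dot Z\,\tilde U\,du$ by parts gives $\|\tilde U-e^{-iHt}\|\le16Jt_0(1+8Jt)$. This proves Result 1.

## S2. Exact evolution near a planar horizon

**Moment bounds.** The tunnellings grow at most linearly, so $\|H^m|a\rangle\|\le C^mm!$. By Nelson's analytic vector theorem, $H$ is essentially self-adjoint on finitely supported states. For a real weight $\Phi$ with $\Phi_j=0$,

$$\|e^\Phi e^{-iHt}|j\rangle\|\le e^{\Gamma|t|},\qquad\Gamma=\sup_a\sum_b|H_{ab}|\sinh|\Phi_a-\Phi_b| .\tag{S1}$$

In a finite box this is the Combes–Thomas argument [19]: the anti-Hermitian part of $e^\Phi He^{-\Phi}$ has entries $H_{ab}\sinh(\Phi_a-\Phi_b)$, and hence norm at most $\Gamma$. The box evolutions converge strongly, and Fatou's lemma gives Eq. (S1).

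Taking $\Phi=m\ln(1+|x|)$ yields

$$\|(1+|x|)^m\psi_t\|\le e^{c_mg|t|},\tag{S2}$$

with $c_m$ depending on $\ell$. Thus $\hat\psi_t(k)=\sum_xe^{-ik\cdot x}\psi_t(x)$ is smooth in $(t,k)$ for any finitely supported initial state.

**Two-component form.** With Pauli matrices $X$ and $Y$, the model (4) has hopping matrices $-X/2$ and $-Y/2$. The on-site unitary $W_x=X^{x_1}Y^{x_2}$ [20] satisfies

$$W_x^\dagger XW_{x+e_1}=1,\qquad W_x^\dagger YW_{x+e_2}=(-1)^{x_1}.$$

It turns the model into two copies of the $\pi$-flux lattice and commutes with $N$. Populations and expectation values in the state $|j\rangle$ can therefore be computed from $|j\rangle\otimes\chi$.

**Solution.** In momentum space $s=\ell+i\partial$, and the Schrödinger equation is

$$\partial_t\hat\psi=g\big(h\partial+\tfrac12h'-i\ell h\big)\hat\psi .\tag{S3}$$

Work on a segment parallel to $n$ on which $w\ne0$. For $\hat\psi=(f_1,f_2)$, put $G_\sigma=\sqrt w\,f_1+\sigma\overline{\sqrt w}\,f_2$. The identity $(w\partial+\frac12w')f=\sqrt w\,\partial(\sqrt wf)$ and its analogue for $\bar w$ give

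$$\partial_tG_\sigma=\sigma g\varepsilon\,(\partial-i\ell)\,G_\sigma .$$

In the scalar models, $G_\sigma=\sqrt w\,\hat\psi$ obeys the same equation where $\sigma h>0$.

Since $\varepsilon$ is Lipschitz, the flow never reaches a zero of $w$. Hence $G_\sigma(t,k)=e^{-i\ell\zeta}G_\sigma(0,k_t)$. Moreover $P_\sigma\hat\psi=(G_\sigma/\sqrt w)P_\sigma\chi$, and the walker has $G_\sigma(0)=\sqrt w$. This proves Eq. (5).

The Jacobian of $k\mapsto k_t$ is

$$D_t=1+\partial\zeta=\varepsilon(k_t)/\varepsilon(k).$$

The solution formula is therefore isometric on each band. It extends to all states and shows that $P_\sigma$ commutes with the evolution.

**The chain.** For scalar $h$, applying $i[H,\cdot]$ twice to $s$ gives $\frac{g^2}2\{s,h'^2-hh''\}$. For $h=-\cos k$ this equals $g^2s$. The initial velocity vanishes, so $\langle s\rangle_t=\ell\cosh gt$.

## S3. Spreading of the walker

### Flux π

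The function $w$ has four zeros $K=(\pm\pi/2,\pm\pi/2)$. In the square cell of side $\pi$ centred on $K$, we have $w(K+p)=\pm\sin p_1\pm i\sin p_2$ and $\frac2\pi|p|\le\varepsilon\le|p|$. Define

$$f_t(q)=e^{-gt/2}\hat\psi_t(K+e^{-gt}q),\qquad\xi_t=(\ell e^{-gt}+i\,n\cdot\nabla_q)f_t .$$

Then

$$e^{-gt}\langle s^2\rangle_t=\sum_K\int\frac{d^2q}{4\pi^2}\,|\xi_t(q)|^2,\tag{S4}$$

with each integral taken over the rescaled cell. We bound the integrand at large and small $q$, and then find its limit.

**Large $q$.** Put $\beta=\varepsilon w'/w$, so that $|\beta|\le1$. Differentiating Eq. (5) and using $\partial\zeta=D_t-1$ gives

$$s\hat\psi_t=\sum_\sigma\sqrt{\frac{w(k_t)}{w(k)}}\frac{e^{-i\ell\zeta}}{\varepsilon(k)}\Big[\ell\varepsilon(k_t)+\tfrac i2\beta(k_t)-\tfrac i2\beta(k)+i\varepsilon(k)\partial\Big]P_\sigma(k)\chi .\tag{S5}$$

Here $P_\sigma\chi=\frac12(1,\sigma w/\varepsilon)$, so $\varepsilon\,\partial P_\sigma\chi$ is bounded. Since $\varepsilon(k_t)\le\sqrt2$, we get $|s\hat\psi_t|^2\le C\varepsilon(k)^{-3}$. Hence, uniformly in $t$,

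$$|\xi_t(q)|^2\le C|q|^{-3}.\tag{S6}$$

**Small $q$.** Fix $t$ and a small $\delta>0$. Write $k-K=p_\parallel n+p_\perp n_\perp$. For $0\le u\le t$, define the shrinking rectangle

$$\mathcal R_u=\{|p_\perp|\le\delta e^{-gt},\ \ |p_\parallel|\le2\delta e^{-gu}-\delta e^{-gt}\}.$$

Its ends move inwards with speed $2g\delta e^{-gu}$, which is at least $g\varepsilon$ there.

Equation (S3) implies $\partial_u|\hat\psi|^2=g\,\partial(\hat\psi^\dagger h\hat\psi)$, and the flux is at most $g\varepsilon|\hat\psi|^2$. The boundary terms are thus non-positive, and $\|\hat\psi_u\|_{L^2(\mathcal R_u)}\le|\mathcal R_0|^{1/2}$.

The function $v=s\hat\psi$ obeys Eq. (S3) with the source $gh'v+\frac{ig}2h''\hat\psi$, where $\|h'\|,\|h''\|\le1$. The same computation gives

$$\frac d{du}\|v\|_{L^2(\mathcal R_u)}\le g\|v\|_{L^2(\mathcal R_u)}+\frac g2|\mathcal R_0|^{1/2}.$$

Initially $|v|=|\ell|$, and $|\mathcal R_0|\le8\delta^2e^{-gt}$. Therefore $\|v_t\|^2_{L^2(\mathcal R_t)}\le8(|\ell|+\frac12)^2\delta^2e^{gt}$. In the rescaled variables,

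$$\int_{|q|<\delta}|\xi_t|^2\,d^2q\le8\big(|\ell|+\tfrac12\big)^2\delta^2 .\tag{S7}$$

**Pointwise limit.** Let $z_*\le\infty$ be the first positive zero of $\varepsilon_0(z)=\varepsilon(K+zn)$, and define

$$U(z)=z\exp\int_0^z\Big(\frac1{\varepsilon_0(y)}-\frac1y\Big)dy .$$

Since $d\ln U/dz=1/\varepsilon_0$, the function $U$ increases from $0$ to $\infty$ on $(0,z_*)$.

Fix $q$ with $q_\perp\ne0$, and set $b_\pm=(|q|\pm q_\parallel)/2>0$. Consider the $\sigma=+$ trajectory from $K+e^{-gt}q$. It reaches $p_\parallel=z\in(0,z_*)$ after a time $t_z$ given by

$$gt_z=\int_{e^{-gt}q_\parallel}^z\frac{dp_\parallel}{\varepsilon}=gt+\ln\frac{U(z)}{b_+}+o(1).$$

To obtain this, integrate $1/|p|$ explicitly. The remainder $1/\varepsilon-1/|p|$ is continuous near the limiting segment, including at $p=0$.

It follows that $k_t\to K+z_+n$ with $z_+=U^{-1}(b_+)$. By symmetry, the $\sigma=-$ trajectory ends at $K-z_-n$ with $z_-=U^{-1}(b_-)$. Neither point is a zero of $w$. The phase of $w$ accumulated along each path also converges, because $w$ is asymptotically linear at $K$ and has no other zero on the limiting segment.

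Every factor in Eqs. (5) and (S5) now converges after rescaling. Thus $f_t\to f_\infty$ and $\xi_t\to\xi_\infty$ for $q_\perp\ne0$. With Eqs. (S6) and (S7), dominated convergence shows that Eq. (S4) has the finite limit $\sum_K\int|\xi_\infty|^2d^2q/4\pi^2$.

**Positivity.** The two bands are orthogonal at each $k$, so

$$|f_\infty(q)|^2=\frac{\varepsilon_0(z_+)+\varepsilon_0(z_-)}{2|q|}.$$

On each line of fixed $q_\perp\ne0$, this is positive and tends to zero at infinity. Bounded convergence on that line gives $\xi_\infty=i\,n\cdot\nabla_qf_\infty$, which therefore cannot vanish almost everywhere. This proves Eq. (6).

### Zero flux

Here $\hat\psi_t=\sqrt{D_t}\,e^{-i\ell\zeta}$ and $\ln D_t=g\int_0^th'(k_u)du$. Hence

$$\langle s^2\rangle_t=\int\frac{d^2k}{4\pi^2}\,D_t\Big[\ell^2D_t^2+\tfrac14(\partial\ln D_t)^2\Big].$$

Let $\nu=g\max h'=g(|n_1|+|n_2|)\ge g$. Then $D_t\le e^{\nu t}$, and $|\partial\ln D_t|=|g\int_0^th''(k_u)D_u\,du|\le e^{\nu t}$. Since $D_t$ has mean one, $\langle s^2\rangle_t\le(\ell^2+\frac14)e^{2\nu t}$.

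The maximum of $h'$ is attained at a point $K=(\pm\pi/2,\pm\pi/2)$, where $h=0$ and $\nabla h\neq0$. Given $\delta>0$, choose $\rho$ such that $gh'\ge\nu-\delta$ within distance $2\rho$ of $K$. Suppose that $|k-K|<\rho$ and $|h(k)|\le\rho e^{-\nu t}$. Up to time $t$ we then have $|\zeta|\le g|h(k)|\int_0^te^{\nu u}du\le\rho$, so $D_t\ge e^{(\nu-\delta)t}$.

These $k$ fill an area of at least $ce^{-\nu t}$. Thus $\langle s^2\rangle_t\ge c\,\ell^2e^{(2\nu-3\delta)t}$. Letting $\delta\to0$ proves Eq. (7).

## S4. Detector response

The Hamiltonian is quadratic, so the final detector operator is a normalised combination of $d$ and one lattice mode. Up to a phase, the Dyson series gives this mode as $\Psi+O(\|\lambda\|_1^3)$. The initial state fills the range of $P_-$, which yields Eq. (9).

Write $F(E)=\int f(t)e^{-iEt}dt$, with $f$ smooth and supported in $(-\tau,\tau)$. Since $P_\sigma$ commutes with $H$, Eq. (5) gives

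$$p_\sigma=\int\frac{d^2k}{4\pi^2}\,\chi^\dagger P_\sigma\chi\;I(k),\qquad I(k)=\int f(t)\,e^{L/2-i\ell\zeta}\,dt ,$$

where $L=\ln[w(k_t)/w(k)]$.

For $|t|\le\tau$, all time derivatives of $L$ are bounded uniformly in $k$ and $n$. For zero flux, $\dot L=gh'(k_t)$ and the flow is smooth. For flux $\pi$, $\dot L=\sigma g\beta(k_t)$ with $|\nabla^m\beta|\le C_m\varepsilon^{-m}$, and the derivative $\varepsilon\partial$ along the flow preserves these estimates.

Change variable to $y=\int_0^tD_u\,du$, so that $\zeta=\sigma g\varepsilon(k)y$. Then

$$I(k)=\int a_k(y)\,e^{-i\sigma g\ell\varepsilon(k)y}\,dy,\qquad a_k=fe^{L/2}/D_t .\tag{S8}$$

The amplitudes $a_k$ have uniformly bounded supports and derivatives. Hence $|I|\le C_M(1+\ell\varepsilon)^{-M}$ for every $M$.

### Flux π

Put $r=|k-K|$. The function $w(K+rq)/r$ is smooth in $(r^2,q)$. For small $r$, the rescaled trajectory $(k_t-K)/r$ stays in a fixed annulus on which this function does not vanish.

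Replacing $w$ by its linearisation therefore changes $a_k$ by $O(r^2)$ in every $C^M$ norm, and changes $\varepsilon$ by $O(r^3)$. By Eq. (S8), $I$ changes by at most $Cr^2(1+\ell r)^{-5}$. This integrates to $O(\ell^{-4})$. Regions away from the four zeros contribute less than any power of $1/\ell$.

For the linear cone, write $k-K=m(n\sinh\theta\pm n_\perp)$ with $m>0$. The flow is $\theta\to\theta+\sigma gt$. With $\bar\theta=\theta+\sigma gt/2$,

$$d^2k=m\cosh\theta\,dm\,d\theta,\qquad\zeta=2\sigma m\cosh\bar\theta\,\sinh\frac{gt}2,\qquad\mathrm{Re}\,e^{L/2}=\frac{\cosh\bar\theta}{\cosh\theta}.$$

The last identity follows from $\sinh\theta+i=i(\cosh\frac\theta2-i\sinh\frac\theta2)^2$. The imaginary part of $e^{L/2}$ cancels between the two signs of $n_\perp$.

There are four cones and $\chi^\dagger P_\sigma\chi=\frac12$. The distribution paired with $f(t)$ is thus

$$\frac1{\pi^2}\int d\theta\,\cosh\bar\theta\int_0^\infty m\,e^{-i\ell\zeta}dm=-\frac1{4\pi\ell^2\sinh^2[g(t-i\sigma0)/2]},$$

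where we used $\int d\theta/\cosh\bar\theta=\pi$. The right-hand side equals

$$\frac1{\pi g^2\ell^2}\int dE\,e^{-iEt}\,\frac{\sigma E}{1-e^{-2\pi\sigma E/g}} .$$

This proves Eq. (10).

### Zero flux

Let $I_0$ be Eq. (S8) with $a_k$ replaced by $f$. It is the response of the flat Hamiltonian $g\ell h$ and gives the first term of Eq. (11).

For $|h|\le1$ we have $|\nabla h|^2\ge2|h|-h^2\ge h^2$, and also $|k_t-k|\le C|h|$. Thus $\dot L=O(|\nabla h(k)|)$. Each higher derivative of $L$ contains a factor $h(k_t)$ and obeys the same bound. Equation (S8) then gives

$$|I-I_0|\le C\,|\nabla h|\,(1+\ell|h|)^{-2}.$$

The region $|h|>1$ is negligible.

Write $d^2k=dh\,dS/|\nabla h|$ and rescale $h=\sigma e/\ell$. The factor $|\nabla h|$ in the bound cancels the van Hove singularity, and the level curves have bounded length. By dominated convergence, $\ell$ times the excess response tends to an integral over the Fermi surface.

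On the Fermi surface $L=\nu_kt$ with $\nu_k=g\,n\cdot\nabla h$, and

$$\int_0^\infty de\;e^{\nu_kt/2-i\sigma ge(e^{\nu_kt}-1)/\nu_k}=\frac{\nu_k}{2i\sigma g\sinh[\nu_k(t-i\sigma0)/2]}=\frac1g\int\frac{e^{-iEt}\,dE}{1+e^{-2\pi\sigma E/|\nu_k|}} .$$

Subtracting the flat value, at $\nu_k=0$, leaves the spectrum $-\sigma\,\mathrm{sgn}(E)/(e^{2\pi|E|/|\nu_k|}+1)$.

The Fermi surface consists of four segments, each parametrised by $q\in(0,\pi)$ with $dS/|\nabla h|=dq/\sin q$. On them $|\nu_k|=g|n_1\pm n_2|\sin q$, with two segments for each sign. This proves Eqs. (11) and (12). All bounds are uniform in $n$.

## S5. Curved horizons and errors

**Walker.** If $j$ lies at radius $r_j\geq r_h/2$, the circular lapse differs from its tangent plane by at most $4g|x|^2/r_j$. Hence

$$|H'_{ab}-H_{ab}|\le Cg(1+|x_a|)^2/r_h .$$

This remains true if bonds at distances of order $r_h$ and beyond are removed.

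Both evolutions satisfy Eq. (S2), so Duhamel's formula gives $\|\psi'_t-\psi_t\|\le Ce^{cgt}/r_h$. The difference of second moments is at most $\|\psi'_t-\psi_t\|(\|s^2\psi_t\|+\|s^2\psi'_t\|)$. A further use of Eq. (S2) proves Eq. (14).

**Detector.** We first confine the planar evolution to $B$. Put $\ell_0=\ell/\Lambda\ge2$ and

$$\Theta(x)=\max\Big\{\ln\Big(1+\frac{|x|}\ell\Big),\ \ln\frac\ell{\max(s,\ell_0)}\Big\}.$$

Then $B=\{\Theta<\ln\Lambda\}$ and $|\nabla\Theta|\le1/\max(|s|,\ell_0)$.

Take $\Phi=\ell_0\Theta$ in Eq. (S1). On a given bond, let $m=\max(\min|s|,\ell_0)$. Then $|\Phi_a-\Phi_b|\le\ell_0/m\le1$ and $|H_{ab}|\le5gm/8$, so $\Gamma\le3g\ell_0$. Since $\ell+|x|\le\ell e^\Theta$, for $|t|\le\tau$ we find

$$\|(\ell+|x|)(1-1_B)\psi_t\|\le\ell\Lambda^{1-\ell_0}e^{3g\ell_0\tau}=\ell\Lambda e^{-\ell_0}.\tag{S9}$$

Next put $\mu(t)=\lambda(t)e^{-i\Omega t}$. Duhamel's formula gives

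$$\Psi'-\Psi=i\int_0^\tau e^{iH'u}(H'-H)\,\Xi_u[\mu]\,du,\qquad\Xi_u[\mu]=\int_0^{\tau-u}\mu(u+v)\,e^{iHv}|j\rangle\,dv .$$

Insert Eq. (5), change variable as in Eq. (S8), and integrate by parts once. This gives $|\hat\Xi_u(k)|\le C(1+\ell\varepsilon)^{-1}$, both for $\mu$ and for $\dot\mu$. Integrating over $k$,

$$\|\Xi_u\|^2\le C\,\ell^{-\kappa}\ln\ell .\tag{S10}$$

Define $\gamma=N'/N-1$ within unit distance of $B$, and $\gamma=0$ elsewhere. In that neighbourhood $N\ge g\ell/2\Lambda$, so Taylor's theorem gives $\gamma_j=0$, $|\gamma|\le C\ell/R$ and $|\nabla\gamma|\le C/R$. For $b\in B$,

$$(H'-V-H)_{ab}=\gamma_aH_{ab}+\tfrac12(\gamma_b-\gamma_a)N_bh_{ab}.$$

Therefore $(H'-H-\gamma H)1_B$ has norm at most $Cg(\ell/R+\eta)$. The contribution from outside $B$ is $O(e^{-c\ell})$ by Eq. (S9).

For the remaining term, integration by parts in $v$ gives $H\Xi_u[\mu]=i\mu(u)|j\rangle+i\,\Xi_u[\dot\mu]$. Since $\gamma_j=0$, we have $\gamma H\Xi_u[\mu]=i\gamma\,\Xi_u[\dot\mu]$. Together with Eq. (S10), these estimates bound $\|\Psi'-\Psi\|$ by the right-hand side of Eq. (15). Finally, $|\sqrt{p'_\sigma}-\sqrt{p_\sigma}|\le\|\Psi'-\Psi\|$, which proves Result 4.
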